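\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CKh}{\mathit{CKh}}
\newcommand{\rCKh}{\widetilde{\CKh}}
\newcommand{\hsigma}{\widehat{\sigma}}
\newcommand{\hnu}{\widehat{\nu}}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\Tor}{Tor}

\title{Splitting of equivariant Khovanov homology\\ by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Khovanov and Sano that the $U(1)$- and $U(1)\times U(1)$-equivariant Khovanov complexes split into two copies of the reduced complex. It has two steps: (i) the elements $X_i+X_j-h$ generate a subcomplex, and (ii) a linear change of variables shows that each vertex of the cube is free of rank two over this subcomplex. The involution $\hsigma$, the integral Shumakovitch operation $\hnu$, and the comparison of the reduced and unreduced Rasmussen invariants are then read off from the splitting.
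\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Khovanov homology \cite{Kho00} has a reduced version \cite{Kho03}, and so do its $U(1)$- and $U(1)\times U(1)$-equivariant deformations \cite{BN05,KR22,AZ22}. Over $\F_2$, the unreduced theory was shown to be a sum of two copies of the reduced one
\begin{itemize}
\item by Shumakovitch \cite{Shu14} for Khovanov homology, by means of an acyclic differential $\nu$, and
\item by Wigderson \cite{Wig16} for the $U(1)$-equivariant (Bar-Natan) theory.
\end{itemize}
Khovanov and Sano \cite{KS26} lifted these results to the integers. They proved that
\begin{enumerate}[label=(\roman*)]
\item the $U(2)$-equivariant complex carries a $\Z[h^2,t]$-linear involution $\hsigma$,
\item the quotient $\hnu=(\id-\hsigma)/h$ lifts $\nu$ and is acyclic on the homology of a non-empty link, and
\item the $U(1)$-equivariant complex is a sum of two reduced complexes over $\Z[h^2]$, and the $U(1)\times U(1)$-equivariant complex is such a sum over $\Z$ \cite[Theorems 2.8 and 2.18]{KS26}.
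\end{enumerate}
Their proof of (iii) goes through (i) and (ii). One checks that $\hsigma$ respects the Frobenius structure, shows that $\id-\hsigma$ is divisible by $h$, and derives a twisted Leibniz rule and a homotopy relation for $\hnu$. The last of these splits a short exact sequence. For $U(1)\times U(1)$ the steps are repeated with a second involution.

Here we prove (iii) directly (Section~\ref{sec:split}). The complement of the reduced complex is given by generators, so that it is visibly a subcomplex, and one substitution in a polynomial ring shows that it is a complement. No auxiliary operation, division by $h$ or exact sequence is needed, and the same argument covers both theories. Statements (i) and (ii) follow afterwards (Section~\ref{sec:involution}), as does the application to the Rasmussen invariant (Section~\ref{sec:rasmussen}).

Two lines of earlier work are close to ours. First, Iltgen, Lewark and Marino \cite[Theorem 1.4]{ILM25}, making explicit a result of Naot \cite{Nao06}, show that the $U(2)$-equivariant complex of a knot is homotopy equivalent to the base change, along $G\mapsto 2X-h$, of the reduced Bar-Natan complex over $\Z[G]$. Their proof passes through the cobordism category of two-ended tangles. For knots, (iii) can be deduced up to homotopy from this formula, and our Proposition~\ref{prop:free} is a chain-level form of it. Second, our subcomplex is an integral counterpart of the basepoint-free reduced complexes of Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS13} and, for Bar-Natan homology over $\F_2$, of Borodzik, Dai, Mallick and Stoffregen \cite{BDMS25}. See also \cite[Theorem 4.34]{KWZ19} for basepoint independence with general coefficients. What we add is the direct argument, which uses none of these results.

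\subsection*{Preliminaries}

Let $k$ be an evenly graded commutative ring, and let $t\in k$ have degree $4$. With $\deg h=\deg X=2$, put
\[
R=k[h],\qquad A=R[X]/(X^2-hX-t).
\]
This is a Frobenius extension \cite{Kho06}, with
\[
\varepsilon(1)=0,\qquad \varepsilon(X)=1,\qquad
\Delta(a)=(a\otimes 1)(X\otimes 1+1\otimes X-h).
\]
The $U(2)$-equivariant theory is the case $k=\Z[t]$, and the $U(1)$-equivariant theory is the case $k=\Z$, $t=0$.

Let $D$ be a non-empty link diagram and $C=\CKh(D)$ its Khovanov complex for $(R,A)$. Up to grading shifts, $C=\bigoplus_v V_v$, where a resolution $v$ with $r$ circles contributes the ring
\[
V_v=A^{\otimes r}=k[h,X_1,\dots,X_r]\,/\,(X_i^2-hX_i-t)_{1\le i\le r}.
\]
The differential is a signed sum of edge maps $V_v\to V_{v'}$, which have the form
\begin{equation}\label{eq:edge}
f\mapsto\rho(f)\quad\text{(merge)},\qquad\qquad
f\mapsto (X_i+X_j-h)\,\rho(f)\quad\text{(split into circles $i,j$)}.
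\end{equation}
Here $\rho$ is the $R$-algebra map that renames the variables: the variable of each circle of $v$ goes to that of the corresponding circle of $v'$. The variable of a splitting circle may be sent to either $X_i$ or $X_j$, since $(X_i-X_j)(X_i+X_j-h)=0$.

Fix a basepoint on $D$, and in each $V_v$ write $X$ for the variable of the marked circle. By \eqref{eq:edge}, multiplication by $X$ is a chain map, so $C$ is a complex of $A$-modules. We put
\[
Y=X-h,\qquad U=X+Y=2X-h,\qquad\text{so that}\qquad XY=t,\qquad U^2=h^2+4t.
\]
When $t=0$, the subcomplex $C_X=XC$ is spanned over $R$ by the states whose marked circle is labeled $X$, and similarly for $C_Y=YC$. The \emph{reduced complex} is $\rCKh(D)=q^{-1}C_X$, where $q$ raises the quantum grading by one. One may equally use $C_Y$.

\section{Reduced theories and splitting}\label{sec:split}

\subsection{The subcomplex \texorpdfstring{$B$}{B}}

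Let $B_v\subset V_v$ be the $k$-subalgebra generated by the elements
\[
w_{ij}=X_i+X_j-h\qquad(1\le i,j\le r),
\]
where $i=j$ is allowed. In particular $U\in B_v$. Put $B=\bigoplus_v B_v$.

\begin{prop}\label{prop:sub}
$B$ is a graded subcomplex of $C$ over $k[U]$.
\end{prop}

\begin{proof}
The generators are homogeneous, and renaming the variables sends generators to generators. By \eqref{eq:edge}, an edge map is a renaming, possibly followed by multiplication by a generator.
\end{proof}

\begin{prop}\label{prop:free}
$V_v$ is a free $B_v$-module with basis $1,X$. Hence $C=B\oplus XB$ as complexes, and $X\colon B\to XB$ is an isomorphism.
\end{prop}

\begin{proof}
Number the circles so that $X=X_1$, and put $Z_i=X_i-X$. Since $h=2X-U$ and $X_i=Z_i+X$, the ring $k[h,X_1,\dots,X_r]$ is also the polynomial ring on $U,Z_2,\dots,Z_r,X$. In these variables the relations $f_i=X_i^2-hX_i-t$ satisfy
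\[
-f_1=X^2-UX+t,\qquad f_i-f_1=Z_i^2+UZ_i.
\]
Therefore
\begin{equation}\label{eq:pres}
V_v=P[X]/(X^2-UX+t),\qquad\text{where}\quad
P=k[U,Z_2,\dots,Z_r]/(Z_i^2+UZ_i)_{2\le i\le r}.
\end{equation}
The quadratic is monic, so $V_v$ is free over $P$ with basis $1,X$. Finally $P=B_v$, because $U=w_{11}$, $Z_i=w_{1i}-w_{11}$ and $w_{ij}=U+Z_i+Z_j$.
\end{proof}

\subsection{Splitting of the \texorpdfstring{$U(1)$}{U(1)}-equivariant theory}

The case $k=\Z$ of the following is \cite[Theorem 2.8]{KS26}.

\begin{thm}\label{thm:split}
Let $t=0$. Then $C=B\oplus C_X$, and $X\colon B\to C_X$ is an isomorphism. The same holds with $Y$ in place of $X$. Thus
\[
\CKh(D)\cong q^{-1}\rCKh(D)\oplus q\,\rCKh(D)
\]
as bigraded complexes over $k[U]$, and in particular over its subring $k[h^2]$.
\end{thm}

\begin{proof}
We have $X^2=UX$ and $UB\subset B$, so $C_X=XB+X^2B=XB$. Now apply Proposition~\ref{prop:free}, noting that $\deg X=2$ and $U^2=h^2$. Since $Y=U-X$, the pair $1,Y$ is also a basis over $B_v$. As $Y^2=UY$, the same argument applies to $Y$.
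\end{proof}

\begin{remark}
On $C_X$, the element $U$ acts as $h$. If $2=0$ in $k$, then $U=h$ on all of $C$, so the splitting is $R$-linear. For $k=\F_2$ this is Wigderson's theorem, and setting $h=0$ gives Shumakovitch's.
\end{remark}

\begin{ex}
Let $D$ be the standard diagram of the positive Hopf link, with $k=\Z$ and $t=0$. Writing $Z=Z_2$, the complex $B$ is
\[
\Z[U]\langle 1,Z\rangle\longrightarrow\Z[U]^2\longrightarrow\Z[U]\langle 1,Z\rangle,
\qquad a+bZ\mapsto(a,a),\qquad (a,a')\mapsto(a-a')(U+Z).
\]
Its homology is free over $\Z[U]$ on $Z$ and $1$, in homological degrees $0$ and $2$. Multiplying by $X$ gives the generators $X\otimes Y$ and $X\otimes 1$ of the reduced homology.
\end{ex}

\subsection{Splitting of the \texorpdfstring{$U(1)\times U(1)$}{U(1) x U(1)}-equivariant theory}

This theory is the base change of the $U(2)$-equivariant one along $h\mapsto\alpha_1+\alpha_2$, $t\mapsto-\alpha_1\alpha_2$. Its Frobenius extension is
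\[
R_\alpha=\Z[\alpha_1,\alpha_2],\qquad A_\alpha=R_\alpha[X]/((X-\alpha_1)(X-\alpha_2)).
\]
Denote its complex by $\CKh_\alpha(D)$. The reduced complex $\rCKh_\alpha(D)$ is $q^{-1}(X-\alpha_i)\CKh_\alpha(D)$, for either $i$. The next theorem contains \cite[Theorem 2.18]{KS26}.

\begin{thm}\label{thm:alpha}
There is an isomorphism of bigraded complexes
\[
\CKh_\alpha(D)\cong q^{-1}\rCKh_\alpha(D)\oplus q\,\rCKh_\alpha(D)
\]
over $\Z[\alpha_1,(\alpha_2-\alpha_1)^2]$, and in particular over $\Z$.
\end{thm}

\begin{proof}
Take $k=\Z[\alpha_1]$ and $t=0$. The substitution $h\mapsto\alpha_2-\alpha_1$, $X\mapsto X-\alpha_1$ is an isomorphism of Frobenius extensions $(R,A)\to(R_\alpha,A_\alpha)$. It takes $C_X$ and $C_Y$ to the two reduced subcomplexes, so Theorem~\ref{thm:split} applies.
\end{proof}

\begin{remark}
The splitting constructed in \cite{KS26} for this theory is linear over the symmetric polynomials $\Z[h,t]\subset R_\alpha$. Such a splitting can be obtained just as quickly. Let $C'$ be the $U(2)$-equivariant complex, and put $x=X-\alpha_1$. The ring $R_\alpha$ is free over $\Z[h,t]$ with basis $1,\alpha_1$, and $XC'\subset C'$. Hence $\CKh_\alpha(D)=C'\oplus xC'$, and $x$ is injective on $C'$. Since $x^2=(2X-h)x$, the summand $xC'$ is the whole reduced subcomplex $x\CKh_\alpha(D)$.
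\end{remark}

\section{Involution and Shumakovitch operation}\label{sec:involution}

We return to arbitrary $k$ and $t$. Using Proposition~\ref{prop:free}, define endomorphisms of $C$ by
\[
\hsigma(a+Xb)=a+Yb,\qquad \hnu(a+Xb)=b\qquad(a,b\in B).
\]
Both are $k[U]$-linear chain maps. They are therefore linear over $k[h^2]$, as $h^2=U^2-4t$.

\begin{prop}\label{prop:ops}\leavevmode
\begin{enumerate}
\item On each $V_v$, the map $\hsigma$ is the $k$-algebra involution $h\mapsto-h$, $X_i\mapsto X_i-h$.
\item $h\hnu=\id-\hsigma$.
\item $\hnu^2=0$, and both $(C,\hnu)$ and $(H(C),\hnu)$ are acyclic.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:pres}, $\hsigma$ is the $B_v$-algebra involution that exchanges the roots $X$ and $Y=U-X$ of the quadratic. It sends $h=X-Y$ to $-h$, and $X_i=Z_i+X$ to $Z_i+Y=X_i-h$. Next, $(\id-\hsigma)(a+Xb)=(X-Y)b=hb$. Finally, $\hnu$ kills the first summand of $C=B\oplus XB$ and maps the second isomorphically onto the first. The same is then true on homology.
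\end{proof}

Multiplication by $h$ is injective on $C$. So (1) and (2) show that the two maps are independent of the basepoint, and for $k=\Z[t]$ they are the maps of \cite{KS26}. They also give
\[
\hnu\Big(\prod_{i\in I}X_i\Big)\equiv\sum_{i\in I}\ \prod_{j\in I\setminus\{i\}}X_j\pmod h .
\]
Over $\F_2$ the map $\hnu$ is $h$-linear, and at $h=t=0$ this formula is the definition of Shumakovitch's $\nu$. This proves statements (i) and (ii) of the introduction. Since $B$ is the image of $\hnu$, the decomposition in Theorem~\ref{thm:split} is the one found in \cite[Proposition 2.9]{KS26}.

\begin{remark}
The formulas in (1) and (2) also make sense for the empty diagram. They show that $\hsigma$ and $\hnu$ commute with the maps \eqref{eq:edge}, with the unit, and with the counit, which extracts the coefficient of some $X_i$. The chain maps of \cite{BN05} for Reidemeister and Morse moves are integral combinations of composites of these. Hence $\hsigma$ and $\hnu$ commute with link cobordism maps.
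\end{remark}

\section{Rasmussen invariant and homological generators}\label{sec:rasmussen}

Let $k=F$ be a field and $t=0$. For a graded module over $F[h]$ or $F[U]$, let $\Tor$ denote its torsion submodule. The two notions agree on $H(C)$, since $h^2=U^2$. The next proposition recovers \cite[Propositions 3.3 and 3.6]{KS26}. It needs no case distinction on the characteristic, and no bound on the rank in each homological degree.

\begin{prop}
Let $D$ be a pointed link diagram, and let $z_1,\dots,z_n\in C_X$ be homogeneous cycles giving an $F[h]$-basis of $H(C_X)/\Tor$. Then the $2n$ cycles $z_i,\hnu(z_i)$ give an $F[h]$-basis of $H(C)/\Tor$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:split}, $z_i=Xb_i$ with $b_i=\hnu(z_i)\in B$, and the $b_i$ give an $F[U]$-basis of $H(B)/\Tor$. The case $r=1$ of Proposition~\ref{prop:free} says that $A$ is free over $F[U]$ with basis $1,X$. The general case then gives an isomorphism of $A$-modules
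\begin{equation}\label{eq:base}
H(C)\cong A\otimes_{F[U]}H(B).
\end{equation}
So $H(C)/\Tor$ is free over $A$ on the $b_i$. As $1,X$ is also a basis of $A$ over $F[h]$, the claim follows.
\end{proof}

For a knot we have $n=1$. If the generator of the reduced homology modulo torsion has quantum grading $-s$, then $z_1$ and $\hnu(z_1)$ have gradings $-s+1$ and $-s-1$ in $C$. Thus the reduced and unreduced definitions of the Rasmussen invariant \cite{Ras10} over $F$ agree.

\begin{remark}
The torsion can be read from \eqref{eq:base} as well. A summand $q^jF[h]/(h^m)$ of the reduced homology contributes $q^{j-1}A/(U^m)$ to $H(C)$. If $m$ is odd and $2\neq0$ in $F$, then the basis $1,U$ of $A$ over $F[h]$ identifies this module with
\[
q^{j-1}F[h]/(h^{m+1})\oplus q^{j+1}F[h]/(h^{m-1}).
\]
For the trefoil, $q^6\Q[h]/(h)$ gives $q^5\Q[h]/(h^2)$. This is the example used in \cite[Section 2.3]{KS26} to show that no $h$-linear splitting exists in general.
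\end{remark}

\begin{thebibliography}{BDMS25}

\bibitem[AZ22]{AZ22}
R.~Akhmechet and M.~Zhang, \emph{Concordance invariants from $U(1)\times U(1)$-equivariant Khovanov homology}, arXiv:2210.10731.

\bibitem[BN05]{BN05}
D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BDMS25]{BDMS25}
M.~Borodzik, I.~Dai, A.~Mallick and M.~Stoffregen, \emph{Khovanov homology and equivariant surfaces}, arXiv:2507.13642.

\bibitem[ILM25]{ILM25}
D.~Iltgen, L.~Lewark and L.~Marino, \emph{Khovanov homology and rational unknotting}, Quantum Topol. (2025); arXiv:2110.15107.

\bibitem[Kho00]{Kho00}
M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[Kho03]{Kho03}
M.~Khovanov, \emph{Patterns in knot cohomology, I}, Experiment. Math. \textbf{12} (2003), 365--374.

\bibitem[Kho06]{Kho06}
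M.~Khovanov, \emph{Link homology and Frobenius extensions}, Fund. Math. \textbf{190} (2006), 179--190.

\bibitem[KR22]{KR22}
M.~Khovanov and L.-H.~Robert, \emph{Link homology and Frobenius extensions II}, Fund. Math. \textbf{256} (2022), 1--46.

\bibitem[KS26]{KS26}
M.~Khovanov and T.~Sano, \emph{Symmetries of equivariant Khovanov homology}, Fund. Math. (2026), doi:10.4064/fm250906-26-2. Numbering follows arXiv:2509.03785.

\bibitem[KWZ19]{KWZ19}
A.~Kotelskiy, L.~Watson and C.~Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.

\bibitem[Nao06]{Nao06}
G.~Naot, \emph{The universal Khovanov link homology theory}, Algebr. Geom. Topol. \textbf{6} (2006), 1863--1892.

\bibitem[ORS13]{ORS13}
P.~Ozsv\'ath, J.~Rasmussen and Z.~Szab\'o, \emph{Odd Khovanov homology}, Algebr. Geom. Topol. \textbf{13} (2013), 1465--1488.

\bibitem[Ras10]{Ras10}
J.~Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.

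\bibitem[Shu14]{Shu14}
A.~Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. \textbf{225} (2014), 343--364.

\bibitem[Wig16]{Wig16}
Y.~Wigderson, \emph{The Bar-Natan theory splits}, J. Knot Theory Ramifications \textbf{25} (2016), 1650014.

\end{thebibliography}

\end{document}
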